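\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tp}{^{\top}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hetero B\"{a}cklund transformations for the H\'{e}non-Heiles systems with any number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct a birational canonical transformation that separates the variables simultaneously for two natural Hamiltonians with $n$ degrees of freedom and turns one of them into $n$ uncoupled cubic oscillators. At $n=2$ this is Tsiganov's hetero B\"{a}cklund transformation between the three integrable H\'{e}non-Heiles systems. At $n=3$ it gives variables of separation and the general solution for Przybylska's cubic potential $V_{10}$, whose integrals have degrees four and six in the momenta.
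\end{abstract}

\section{Introduction}

A B\"{a}cklund transformation (BT) is a system of relations that ties together two differential equations. One speaks of an auto-BT when the two equations coincide, and of a hetero-BT otherwise. In mechanics, an auto-BT is a canonical transformation that keeps the form of all the commuting Hamiltonians \cite{woj82,kv02}. A hetero-BT should link two different systems of Hamilton-Jacobi equations. Locally any two integrable systems of the same dimension can be so linked, and an extra requirement is needed. Tsiganov \cite{ts15a,ts15b} proposed to require that both systems be \textit{simultaneously separable}.

The basic example \cite{ts15a} involves the H\'{e}non-Heiles Hamiltonians
\begin{equation}\label{planar}
p_1^2+p_2^2-16q_1^2q_2-32q_2^3\qquad\mbox{and}\qquad \tfrac12p_1^2+p_2^2-12q_1^2q_2-32q_2^3\,,
\end{equation}
which come from the fifth order KdV and the Kaup-Kupershmidt equations \cite{for91}. The first one separates in parabolic coordinates. A similarity transformation of its Lax matrix produces other variables of separation $v_{1,2}$. In these variables the second Hamiltonian is a sum of two cubic oscillators, that is, the H\'{e}non-Heiles system of Sawada-Kotera type.

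The planar systems are well understood. The separation of the Kaup-Kupershmidt case goes back to \cite{rgc93}, and the versions with an inverse square term are treated in \cite{brw94,vmc02,efh15,ps26}. Further hetero-BTs were obtained in \cite{ts15b,ts17}, again with two degrees of freedom. It is noted in \cite{ts15b}, for the Neumann system, that the $v$-variables exist in higher dimensions, but that separated relations giving an interesting second system are not known there. Multidimensional H\'{e}non-Heiles systems in which a coordinate is replaced by a vector appear in \cite{bb10,as25}. A different kind of example was found by Przybylska \cite{prz09} in her classification of homogeneous cubic potentials in three dimensions. Her potential $V_{10}$ has integrals of degrees four and six, which were obtained by a direct search \cite{mp09}. We know of no earlier separation of variables for it.

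The purpose of this paper is to extend the hetero-BT of \cite{ts15a} to any number $n$ of degrees of freedom. Let $x,P$ be symmetric $m\times m$ matrices, let $q,p$ be vectors of length $m$, and put $F(\lambda)=\lambda^3+\beta\lambda$ with an arbitrary constant $\beta$. We use the Liouville form
\begin{equation}\label{theta}
\vartheta=\tr(P\,dx)+2p\tp dq+p_z\,dz\,.
\end{equation}
For $n=2m+1$ the scalars $z,p_z$ are dynamical. For $n=2m$ the quantity $z$ is a fixed parameter and $p_z=0$. The Hamiltonian of KdV type is
\begin{equation}\label{H}
H_1=\tr\bigl(P^2-F(x)\bigr)+|p|^2-2q\tp xq-z|q|^2\,,
\end{equation}
and the Hamiltonian of Kaup-Kupershmidt type is
\begin{align}
\tilde H_1&=2\tr\bigl(P^2-F(x)\bigr)+|p|^2-3q\tp xq\,,&& n=2m\,,\label{He}\\
\tilde H_1&=2\tr\bigl(P^2-F(x)\bigr)+p_z^2-F(z)+3|p|^2-5q\tp xq-4z|q|^2\,,&& n=2m+1\,.\label{Ho}
\end{align}
Reduction by $O(m)$ at zero angular momentum leaves natural systems with $n$ degrees of freedom. We prove that they are integrable, with integrals polynomial in the momenta, and that a single birational canonical transformation separates both of them. In the new variables
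\[
\tilde H_1=\sum_{i=1}^n\bigl(p_{v_i}^2-F(v_i)\bigr)\,.
\]
The full statement is Proposition \ref{main}. For $m=1$ no reduction is needed: $n=2$ gives (\ref{planar}), and $n=3$ gives $V_{10}$.

\section{The Jacobi method}

We recall the standard form of the method \cite{skl95}. Let $v_i,p_{v_i}$ be canonical variables, and let functions $\alpha_1,\dots,\alpha_n$ obey the separated relations
\begin{equation}\label{sep}
f(v_i,p_{v_i};\alpha_1,\dots,\alpha_n)=0\,,\qquad i=1,\dots,n\,.
\end{equation}
Differentiation shows that $\sum_j(\partial f/\partial\alpha_j)\,d\alpha_j$, taken at the $i$-th point, is a combination of $dv_i$ and $dp_{v_i}$ only. Such forms are pairwise orthogonal with respect to the Poisson bivector. Suppose that they are nonzero and that the $n\times n$ matrix of the derivatives $\partial f/\partial\alpha_j$ is invertible. Then the $\alpha_j$ are independent and in involution, and (\ref{sep}) separates their Hamilton-Jacobi equations.

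Put $\Phi(\lambda,\mu)=\mu^2-F(\lambda)$ and $\varphi_i=\Phi(v_i,p_{v_i})$. We shall use two families of relations. The first is
\begin{equation}\label{sep1}
\Pi(\varphi_i)=0\,,\qquad \Pi(\varphi)=\varphi^n-\tilde H_1\varphi^{n-1}+\dots+(-1)^n\tilde H_n\,,
\end{equation}
so that $\tilde H_k$ are the elementary symmetric functions of the $\varphi_i$. The second is
\begin{equation}\label{sep2}
(v_i-z)A(\varphi_i)=B(\varphi_i)\,,\qquad A(\varphi)=\varphi^m-H_1\varphi^{m-1}+\dots+(-1)^mH_m\,.
\end{equation}
Here $B$ is a polynomial of degree at most $m-1$ with coefficients $H_{m+1},\dots,H_{2m}$, and for odd $n$ we add $H_{2m+1}=z$.

Both families are linear in $n$ unknowns; for (\ref{sep2}) with odd $n$, take the coefficients of $A$ and $zA+B$. These unknowns multiply linearly independent functions on the $(\lambda,\mu)$ plane, so the matrix $\partial f/\partial\alpha_j$ is invertible at a generic $n$-tuple of points. The forms mentioned above are nonzero when $p_{v_i}\neq0$ and $\Pi'(\varphi_i)\neq0$, respectively $A(\varphi_i)\ne0$.

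It remains to find variables $v_i,p_{v_i}$ for which $H_1$ and $\tilde H_1$ become (\ref{H})--(\ref{Ho}). In what follows, each proposition is proved by the computation that precedes it.

\subsection{The H\'{e}non-Heiles systems with $n$ degrees of freedom}

The angular momentum of the action of $O(m)$ is
\[
J=[x,P]+qp\tp-pq\tp\,.
\]
As for the Calogero systems \cite{kks78}, we reduce by diagonalizing $x$. If its eigenvalues are distinct, the equation $J=0$ gives
\begin{equation}\label{slice}
x=\diag(x_1,\dots,x_m)\,,\qquad P_{kk}=P_k\,,\qquad P_{jk}=\dfrac{p_jq_k-q_jp_k}{x_j-x_k}\,,\quad j\neq k\,.
\end{equation}
Let $\mathcal M_n$ be the space with coordinates $x_k,P_k,q_k,p_k$, together with $z,p_z$ for odd $n$, where $x_j\ne x_k$. It has dimension $2n$, and
\[
\vartheta=\sum_k(P_k\,dx_k+2p_k\,dq_k)+p_z\,dz\,,\qquad
\tr P^2=\sum_kP_k^2+2\sum_{j<k}\dfrac{(p_jq_k-q_jp_k)^2}{(x_j-x_k)^2}\,.
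\]
Thus (\ref{H})--(\ref{Ho}) are natural Hamiltonians on $\mathcal M_n$. They are invariant under the residual group $\Gamma\subset O(m)$ of signed permutations. From now on all variables are complex, $|q|^2$ means $q\tp q$, and $\alt(X)=X-X\tp$.

Consider the $2m\times2m$ matrix
\[
L(\lambda)=\begin{pmatrix}
P+\dfrac{qp\tp}{\lambda-z}&\lambda-x-\dfrac{qq\tp}{\lambda-z}\\[3mm]
\lambda^2+\lambda x+x^2+\beta+qq\tp+\dfrac{pp\tp}{\lambda-z}&-P-\dfrac{pq\tp}{\lambda-z}
\end{pmatrix},
\]
which is the block version of the known Lax matrix of the first system in (\ref{planar}). It serves only to motivate our formulas, and no Lax equation is used below. Following the idea of \cite{ts15a}, we conjugate it by a triangular matrix:
\[
\hat L=VLV^{-1}\,,\qquad V=\begin{pmatrix}1&0\\-T&1\end{pmatrix},\qquad T=T\tp\,.
\]
With the notation
\begin{gather*}
r=p-Tq\,,\qquad N=P-xT\,,\qquad E=T^2-x\,,\\
D=x^2+\beta+qq\tp-PT-TP+TxT\,,\qquad W(\lambda)=\lambda^2-\lambda E+D\,,
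\end{gather*}
the first block column of $\hat L$ is
\begin{equation}\label{Lhat}
\hat L_{11}=N+\lambda T+\dfrac{qr\tp}{\lambda-z}\,,\qquad \hat L_{21}=W(\lambda)+\dfrac{rr\tp}{\lambda-z}\,.
\end{equation}
We look for pairs $(\lambda,\mu)$ such that $\hat L_{21}\psi=0$ and $\hat L_{11}\psi=\mu\psi$ for some $\psi\ne0$. For $m>1$ this problem is overdetermined, and the main task is to choose $T$ so that it has $n$ solutions.

\subsection{Two commuting matrices}

Put $\chi=r\tp\psi/(\lambda-z)$. We write the problem as a joint eigenvalue problem for the vector $(\psi,\lambda\psi,\chi)$ and the matrices
\begin{equation}\label{LM}
\Lambda=\begin{pmatrix}0&1&0\\-D&E&-r\\ r\tp&0&z\end{pmatrix},\qquad
M=\begin{pmatrix}N&T&q\\ qr\tp-TD&N+TE&zq-Tr\\ e\tp&-q\tp&-p_z\end{pmatrix},
\end{equation}
where $e=Tp-(x+z)q=Tr+(E-z)q$. Introduce a symmetric matrix and two vectors that do not depend on $T$:
\begin{equation}\label{hbc}
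\begin{aligned}
h&=P^2-F(x)+pp\tp-xqq\tp-qq\tp x-zqq\tp\,,\\
b&=(x-z)p-(P-p_z)q\,,\\
c&=(x^2+zx+z^2+\beta+|q|^2)q-(P+p_z)p\,.
\end{aligned}
\end{equation}

Let us compute $K=[\Lambda,M]$ for an arbitrary symmetric $T$. We multiply the blocks and use $N+TE-ET=N\tp$. The first block row of $K$ and the blocks $K_{32}$, $K_{33}$ vanish, and the other blocks are
\begin{gather*}
K_{23}=K_{31}\tp=(N\tp+zT+p_z)r-W(z)q\,,\\
K_{22}=[T,D]+\alt(EN)+\alt(rq\tp)\,,\qquad K_{21}=\alt(N\tp D)+\alt(er\tp)\,.
\end{gather*}
We have $N\tp+zT=P+T(z-x)$ and
\[
W(z)=x^2+zx+z^2+\beta+qq\tp-PT-TP-T(z-x)T\,.
\]
The terms of $K_{23}$ quadratic in $T$ therefore cancel, and
\begin{equation}\label{K23}
(N\tp+zT+p_z)r-W(z)q=-(Tb+c)\,.
\end{equation}
Next,
\begin{align*}
[T,D]&=[T,x^2]+\alt(Tqq\tp)-[T^2,P]+T[T,x]T\,,\\
\alt(EN)&=[T^2,P]-T[T,x]T-[x,P]-[T,x^2]\,,
\end{align*}
which gives $K_{22}=\alt(pq\tp)-[x,P]=-J$.

For the last block write $D=D_0+D_1$, where $D_0=x^2+\beta+qq\tp$ and $D_1=-PT-TN=-TP-N\tp T$. Then
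\begin{align*}
\alt(N\tp D_1)&=TPN-N\tp PT=[T,P^2]+T[x,P]T\,,\\
\alt(N\tp D_0)&=[P,x^2]+\alt(Pqq\tp)-[T,F(x)]-\alt(Txqq\tp)\,,\\
\alt(er\tp)&=\alt\bigl(Tpp\tp-Tqq\tp(x+z)\bigr)-T\alt(pq\tp)T-\alt\bigl((x+z)qp\tp\bigr)\,.
\end{align*}
In the sum, the terms quadratic in $T$ give $TJT$, and the linear terms give $\alt(Th)=[T,h]$. Since $[P,x^2]=\alt(x[P,x])$ and $[P,x]=\alt(qp\tp)-J$, the terms free of $T$ give $-\alt(bq\tp)-xJ-Jx$.

\begin{prop}\label{comm}
If $J=0$, then for every symmetric matrix $T$
\[
[\Lambda,M]=\begin{pmatrix}0&0&0\\ [T,h]-bq\tp+qb\tp&0&-(Tb+c)\\ -(Tb+c)\tp&0&0\end{pmatrix}.
\]
\end{prop}

\subsection{The canonical variables}

We now define $T$ on $\mathcal M_n$ by the \textit{linear} equations
\begin{equation}\label{T}
[T,h]=bq\tp-qb\tp\,,\qquad
\begin{cases}Tq=p\,,& n=2m\,,\\ Tb=-c\,,& n=2m+1\,.\end{cases}
\end{equation}
For odd $n$ the matrices (\ref{LM}) then commute. For even $n$ we have $r=0$, so $\Lambda$ is block diagonal and the upper left $2m\times2m$ blocks of $\Lambda$ and $M$ commute. In the even case the letters $\Lambda$ and $M$ will denote these blocks. In both cases we obtain commuting $n\times n$ matrices. To treat the two cases together, put
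\[
(w,s)=(q,\,Tb+c)\quad\mbox{for even }n\,,\qquad (w,s)=(b,\,r)\quad\mbox{for odd }n\,.
\]

Suppose that $h$ has distinct eigenvalues $h_k$, so that it has an orthonormal eigenbasis. In this basis the first equation in (\ref{T}) gives
\[
T_{jk}=\dfrac{b_jq_k-q_jb_k}{h_k-h_j}=T_{kj}\,,\qquad j\neq k\,.
\]
The second equation determines $T_{kk}$ if all the components $w_k$ are nonzero. Hence $T$ is a rational function on $\mathcal M_n$, and its construction is equivariant under $O(m)$. Let $\mathcal U\subset\mathcal M_n$ be the Zariski open set on which
\begin{enumerate}
\item the spectrum of $h$ is simple;
\item all the components $w_k$ and $s_k$ in the eigenbasis of $h$ are nonzero;
\item the spectrum of $\Lambda$ is simple.
\end{enumerate}

This set is not empty. Choose $x_k$ so that the numbers $F(x_k)$ are distinct, differ from $F(z)$, and are not critical values of $F$. Then $d_k=x_k^2+zx_k+z^2+\beta\neq0$. Choose $P_k$ so that the numbers $P_k^2-F(x_k)$ are distinct and differ from $p_z^2-F(z)$. Take
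\[
q_k=\varepsilon,\quad p_k=0\quad(n\mbox{ even})\,,\qquad q_k=\varepsilon(P_k+p_z)/d_k,\quad p_k=\varepsilon\quad(n\mbox{ odd})\,.
\]
As $\varepsilon\to0$, the matrix $h$ tends to $\diag(P_k^2-F(x_k))$. The components of $w/\varepsilon$ tend to $1$ for even $n$, and to $(p_z^2-F(z)-P_k^2+F(x_k))/d_k\ne0$ for odd $n$. After division of the second equation in (\ref{T}) by $\varepsilon$, both right-hand sides tend to zero, so $T\to0$. The components of $s/\varepsilon$ then tend to $d_k$ and to $1$, respectively. The eigenvalues of $\Lambda$ tend to the roots of the polynomials $(F(\lambda)-F(x_k))/(\lambda-x_k)$, together with $z$ for odd $n$, and these numbers are distinct. So the point lies in $\mathcal U$ for small $\varepsilon\neq0$.

On $\mathcal U$ the matrices $\Lambda$ and $M$ have a common eigenbasis. We \textit{define}
\begin{equation}\label{vdef}
(v_i,\,-p_{v_i})\,,\quad i=1,\dots,n\,,\quad\mbox{as the joint eigenvalues of }(\Lambda,M)\,.
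\end{equation}
Locally $\Lambda=Y\diag(v_i)Y^{-1}$ and $M=-Y\diag(p_{v_i})Y^{-1}$. The commutator of $Y^{-1}dY$ with a diagonal matrix has zero diagonal, so $\tr(M\,d\Lambda)=-\sum p_{v_i}dv_i$. On the other hand, for both parities (\ref{LM}) gives
\[
\tr(M\,d\Lambda)=-d\tr(TD)+\tr(D\,dT)+\tr\bigl((N+TE)\,dE\bigr)+2q\tp dr-p_z\,dz\,.
\]
Since $N+TE=P-xT-Tx+T^3$, the terms on the right are
\begin{align*}
\tr(TD)&=\tr(x^2T+\beta T-2PT^2+xT^3)+q\tp Tq\,,\\
\tr(D\,dT)&=\tr\bigl((x^2+\beta-PT-TP+TxT)\,dT\bigr)+q\tp(dT)q\,,\\
\tr\bigl((N+TE)\,dE\bigr)&=-\tr(P\,dx)+\tr\bigl((PT+TP-xT^2-2TxT-T^2x)\,dT\bigr)\\
&\quad+\tr\bigl(T\,d(x^2)\bigr)-\tr(T^3dx)+\tfrac25\,d\tr T^5\,,\\
2q\tp dr&=-2p\tp dq-q\tp(dT)q+d\bigl(2p\tp q-q\tp Tq\bigr)\,.
\end{align*}
Adding them, we get $\tr(M\,d\Lambda)=-\vartheta+dS$ with $S$ as below.

\begin{prop}\label{canon}
The variables (\ref{vdef}) are local canonical coordinates on $\mathcal U$, and
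\[
\sum_{i=1}^np_{v_i}dv_i=\vartheta-dS\,,\qquad S=2\tr\Bigl(PT^2-xT^3+\tfrac15T^5\Bigr)+2q\tp r\,.
\]
\end{prop}
They are coordinates because $d\vartheta$ is nondegenerate. In particular, a generic point of $\mathcal U$ is mapped to a generic $n$-tuple of points of the plane.

\subsection{The separated relations}

Let $(\psi,\lambda\psi,\chi)$ be a joint eigenvector with eigenvalues $(\lambda,\mu)$. For even $n$ the last component is absent and we put $\chi=0$. Denote $\eta=T\psi$ and $\varphi=\Phi(\lambda,\mu)$. The eigenvalue equations give
\begin{equation}\label{eig}
\begin{aligned}
\mu\psi&=P\psi+(\lambda-x)\eta+q\chi\,,\\
\mu\eta&=(\lambda^2+\lambda x+x^2+\beta+qq\tp)\psi-P\eta+p\chi\,,\\
(\lambda-z)\chi&=p\tp\psi-q\tp\eta\,.
\end{aligned}
\end{equation}
The second equation is the sum of the first one multiplied by $T$ and of $0=W(\lambda)\psi+r\chi$. For odd $n$ we also have
\begin{equation}\label{eig4}
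\mu\chi=p\tp\eta-q\tp(\lambda+x+z)\psi-p_z\chi\,.
\end{equation}

Multiply the first equation in (\ref{eig}) by $\mu$ and substitute $\mu\psi$ and $\mu\eta$:
\[
\varphi\psi=\bigl(P^2-F(x)+(\lambda-x)qq\tp\bigr)\psi+[x,P]\eta+\bigl(Pq+(\lambda-x)p\bigr)\chi+\mu\chi q\,.
\]
By $J=0$ and the third equation, $[x,P]\eta=pp\tp\psi-(\lambda-z)\chi p-qp\tp\eta$. Hence
\[
(\varphi-h)\psi=\bigl(Pq-(x-z)p\bigr)\chi+\theta q\,,\qquad \theta=\mu\chi+q\tp(\lambda+x+z)\psi-p\tp\eta\,.
\]
For odd $n$, (\ref{eig4}) gives $\theta=-p_z\chi$, so the right-hand side is $-\chi b$. For even $n$ we have $\theta=q\tp(\lambda+z-E)\psi$, and therefore
\[
(\lambda-z)\theta=q\tp\bigl(W(\lambda)-W(z)\bigr)\psi=-(Tb+c)\tp\psi
\]
by $W(\lambda)\psi=0$ and (\ref{K23}) with $r=0$. Put $\sigma=\theta$ for even $n$ and $\sigma=-\chi$ for odd $n$. In both cases
\begin{equation}\label{key}
(\varphi-h)\psi=\sigma w\,,\qquad(\lambda-z)\sigma=-s\tp\psi\,.
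\end{equation}

If $\sigma=0$, then $\psi$ is an eigenvector of $h$ orthogonal to $s$, which is impossible on $\mathcal U$. So we may normalize $\sigma=1$. Then $(\varphi-h_k)\psi_k=w_k\ne0$, and $\varphi$ is not an eigenvalue of $h$. With the notation
\[
R=(\varphi-h)^{-1}\,,\qquad \br{y}{y'}=y\tp Ry'
\]
we obtain
\begin{equation}\label{curve}
\psi=Rw\,,\qquad \lambda-z=\rho(\varphi)\,,\qquad \rho(\varphi)=-\br sw=-\sum_{k=1}^m\dfrac{s_kw_k}{\varphi-h_k}\,.
\end{equation}
The matrix $T$ can be eliminated from $\rho$. Indeed, $TR-RT=R[T,h]R$, so (\ref{T}) gives
\begin{equation}\label{swap}
\br{Ty}{y'}=\br{y}{Ty'}+\br yb\br q{y'}-\br yq\br b{y'}
\end{equation}
for all vectors $y,y'$. Apply this to $\br{Tb}q$ for even $n$ and to $\br{Tq}b$ for odd $n$. The result is the same:
\begin{equation}\label{rho}
\rho(\varphi)=-\br pb-\br qc+\br qb^2-\br qq\br bb\,.
\end{equation}
Thus (\ref{sep2}) holds with $A=\det(\varphi-h)$ and $B=A\rho$. In particular, $H_1=\tr h$, which is (\ref{H}).

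To find $\Pi$, we compute the matrix $M^2-F(\Lambda)$, whose eigenvalues are the $\varphi_i$. Since the joint eigenvectors form a basis, it is enough to know how this matrix acts on them. We use the coordinates $\psi$, $\xi=(\lambda-z)\psi$ and, for odd $n$, $\chi$. By (\ref{key}),
\[
\varphi\psi=h\psi+\sigma w\,,\qquad \varphi\xi=h\xi-ws\tp\psi\,.
\]

For even $n$ we have $\sigma=q\tp\xi+\bigl((x+2z)q-Tp\bigr)\tp\psi$. The formula for the determinant of a rank one perturbation gives
\[
\Pi=A^2\bigl(1-\br{(x+2z)q-Tp}{q}-\rho\br qq\bigr)\,.
\]
By (\ref{swap}) this is
\begin{equation}\label{Pie}
\Pi=A^2\Bigl(1-\br{(x+2z)q}q+\br pp+\br pb\br qq-\br pq\br qb-\rho\br qq\Bigr)\,.
\end{equation}

For odd $n$ we also need $\varphi\chi$. Multiply (\ref{eig4}) by $\mu$, substitute (\ref{eig}) and (\ref{eig4}), and subtract
\[
F(\lambda)\chi=F(z)\chi+(\lambda^2+\lambda z+z^2+\beta)(p\tp\psi-q\tp\eta)\,.
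\]
Using $[x,P]q=|q|^2p-(p\tp q)q$, we find
\begin{multline*}
\varphi\chi=\bigl((\lambda+x+z)b+|q|^2p\bigr)\tp\psi+\bigl(c-|q|^2q\bigr)\tp\eta\\
+\bigl(p_z^2-F(z)+|p|^2-q\tp(\lambda+x+z)q\bigr)\chi\,.
\end{multline*}
The third equation in (\ref{eig}) turns this into
\begin{equation}\label{phichi}
\begin{gathered}
\varphi\chi=\bigl((x+2z)b+Tc\bigr)\tp\psi+b\tp\xi+g\chi\,,\\
g=p_z^2-F(z)+|p|^2-q\tp xq-2z|q|^2\,.
\end{gathered}
\end{equation}
The Schur complement formula gives
\[
\Pi=A^2\bigl(\varphi-g+\br{(x+2z)b+Tc}b+\rho\br bb\bigr)\,.
\]
By (\ref{swap}) this is
\begin{equation}\label{Pio}
\Pi=A^2\Bigl(\varphi-g+\br{(x+2z)b}b-\br cc+\br bc\br qb-\br qc\br bb+\rho\br bb\Bigr)\,.
\end{equation}

Now expand $R=\sum_{j\geq0}h^j\varphi^{-j-1}$ in (\ref{rho}), (\ref{Pie}) and (\ref{Pio}). We see that all the coefficients of $A$, $B$ and $\Pi$ are polynomials in the entries of $x,P,q,p$ and in $z,p_z$. The first coefficient of $\Pi$ is
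\[
\tilde H_1=2\tr h+q\tp(x+2z)q-|p|^2\quad(n\mbox{ even})\,,\qquad \tilde H_1=2\tr h+g\quad(n\mbox{ odd})\,,
\]
and these are the Hamiltonians (\ref{He}) and (\ref{Ho}).

Give weight 2 to $x,q,z$, weight 3 to $P,p,p_z$, and weight 4 to $\beta$. Then $\tilde H_k$ has weight $6k$, so its degree in the momenta is at most $2k$. At $q=p=0$ the roots of $\Pi$ are the numbers $P_j^2-F(x_j)$, each taken twice, together with $p_z^2-F(z)$ for odd $n$. So the degree is exactly $2k$.

\begin{prop}\label{rel}
The variables (\ref{vdef}) satisfy the separated relations (\ref{sep1}) and (\ref{sep2}). Here $A=\det(\varphi-h)$, $B=A\rho$ with $\rho$ given by (\ref{rho}), and $\Pi$ is given by (\ref{Pie}) or (\ref{Pio}). The functions $H_1$ and $\tilde H_1$ are (\ref{H})--(\ref{Ho}). All $H_k$ and $\tilde H_k$ are polynomial in the momenta, and $\tilde H_k$ has degree $2k$.
\end{prop}

\subsection{The hetero B\"{a}cklund transformation}

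Let us recover a point of $\mathcal U$ from the pairs $(v_i,p_{v_i})$. By Proposition \ref{canon} we may assume that the $\varphi_i$ are distinct.

First, the rational function $z+\rho(\varphi)$ is determined by its values $v_i$ at the points $\varphi_i$. Indeed, the numerator of the difference of two such functions has degree at most $n-1$; for even $n$ we use that $z$ is fixed. All the residues in (\ref{curve}) are nonzero, so we know $z$ and the poles $h_k$.

Pass to an orthonormal eigenbasis of $h$ and put $G=\diag(w_1,\dots,w_m)$. By (\ref{curve}), the joint eigenvectors are
\[
(G\psi_i^0,\;v_iG\psi_i^0,\;-1)\,,\qquad \psi_i^0=\Bigl(\dfrac1{\varphi_i-h_1},\dots,\dfrac1{\varphi_i-h_m}\Bigr)\tp,
\]
with the last component omitted for even $n$. Hence we know the conjugates of $\Lambda$ and $M$ by $\diag(G,G,1)$, or by $\diag(G,G)$ for even $n$. Their blocks give $G^{-1}XG$ for $X=T,E,N,D$, and therefore also for
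\[
x=T^2-E\,,\qquad P=N+xT\,,\qquad qq\tp=D-x^2-\beta+PT+TP-TxT\,.
\]
For even $n$ the diagonal entries of $G^{-1}qq\tp G$ are $w_k^2$. For odd $n$ the blocks $(3,1)$ and $(2,3)$ of the conjugate of $\Lambda$ give $r_kw_k$ and $-r_k/w_k$, and hence again $w_k^2$.

Thus $G$ is known up to signs, which can be absorbed into the choice of the eigenbasis. We then know $x$, $P$, $T$, $q$, $p=Tq+r$ and $p_z$ up to the action of $O(m)$. An orthogonal matrix that relates two diagonal matrices with simple spectrum belongs to $\Gamma$. So the point of $\mathcal M_n$ is determined up to $\Gamma$.

The map from $\mathcal M_n/\Gamma$ to unordered $n$-tuples of points of the plane is therefore generically injective. It is rational by construction and dominant by Proposition \ref{canon}. Hence it is birational. Together with Proposition \ref{rel} and the remarks at the beginning of this section, this proves the main result.

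\begin{prop}\label{main}
For every $n\geq2$ and every $\beta$, formulas (\ref{LM}), (\ref{T}) and (\ref{vdef}) define a birational canonical transformation
\[
\mathcal M_n/\Gamma\dashrightarrow(\mathbb C^2)^n/S_n\,.
\]
Each of the families $H_1,\dots,H_n$ and $\tilde H_1,\dots,\tilde H_n$ consists of independent functions in involution that are polynomial in the momenta. The two systems of Hamilton-Jacobi equations are simultaneously separable in the variables $v_i,p_{v_i}$, with separated relations (\ref{sep2}) and (\ref{sep1}). In these variables the Hamiltonians (\ref{He}) and (\ref{Ho}) take the Sawada-Kotera form
\[
\tilde H_1=\sum_{i=1}^n\bigl(p_{v_i}^2-v_i^3-\beta v_i\bigr)\,.
\]
\end{prop}

The flow of $\tilde H_1$ obeys $\dot v_i=2p_{v_i}$, so $\dot v_i^2=4(v_i^3+\beta v_i+\varphi_i)$ with constant $\varphi_i$. Its general solution is
\begin{equation}\label{wp}
v_i=\wp(t-t_i;\,g_2=-4\beta,\;g_3=-4\varphi_i)\,,\qquad p_{v_i}=\dot v_i/2\,,
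\end{equation}
with $2n$ constants $t_i,\varphi_i$. By birationality, along a generic trajectory all $\Gamma$-invariant polynomials on $\mathcal M_n$ are rational functions of these $n$ Weierstrass functions and their derivatives. In particular, they are meromorphic in $t$.

To compare with \cite{ts15a}, take $n=2$, $z=\beta=0$ and
\[
x=2q_2\,,\qquad P=p_2/2\,,\qquad q=q_1\,,\qquad p=p_1/2\,.
\]
Then $4H_1$ and $2\tilde H_1$ are the Hamiltonians (\ref{planar}), and $T=p_1/(2q_1)$. The roots of $W(\lambda)$ are the variables $v_{1,2}$ of \cite{ts15a}, with the coupling constant scaled to one. Our momenta $p_{v_i}$ have the opposite sign.

\section{Integrable cubic potential in three dimensions}

At $n=3$ all the variables are scalars, the condition $J=0$ is empty, and
\[
\tilde H_1=2P^2+3p^2+p_z^2-2x^3-z^3-(5x+4z)q^2-\beta(2x+z)\,.
\]
Introduce the coordinates and momenta
\begin{gather*}
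Q_1=-3\sqrt2\,x\,,\qquad Q_2=4\sqrt3\,q\,,\qquad Q_3=-6z\,,\\
\pi_1=-12\sqrt2\,P\,,\qquad \pi_2=12\sqrt3\,p\,,\qquad \pi_3=-12p_z\,.
\end{gather*}
Then $\sum\pi_i\,dQ_i=72\vartheta$ and
\begin{equation}\label{V10}
\begin{gathered}
72\tilde H_1=\dfrac{\pi_1^2+\pi_2^2+\pi_3^2}{2}+V_{10}+12\beta\bigl(2\sqrt2\,Q_1+Q_3\bigr)\,,\\
V_{10}=\dfrac{4\sqrt2}{3}\,Q_1^3+\dfrac{5}{2\sqrt2}\,Q_1Q_2^2+Q_2^2Q_3+\dfrac13\,Q_3^3\,.
\end{gathered}
\end{equation}
The Liouville form and the Hamiltonian are multiplied by the same factor, so the time is unchanged. At $\beta=0$ this is the system found in \cite{prz09}.

Now $h$, $b$, $c$ in (\ref{hbc}) and $g$ in (\ref{phichi}) are scalars, and $T=-c/b$. Put
\[
I=-pb-qc\,,\qquad C=(x+2z)b^2-c^2\,.
\]
Then $\rho=I/(\varphi-h)$, and $h,I$ are the two integrals of the planar system of KdV type with parameter $z$. Formula (\ref{Pio}) becomes
\[
\Pi(\varphi)=(\varphi-h)^3-g(\varphi-h)^2+C(\varphi-h)+Ib^2\,.
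\]
The integrals of degrees two, four and six therefore have the short form
\[
\tilde H_1=3h+g\,,\qquad \tilde H_2=3h^2+2gh+C\,,\qquad \tilde H_3=h^3+gh^2+Ch-Ib^2\,.
\]
The variables of separation are the three zeros of $\hat L_{21}$ in (\ref{Lhat}), and the momenta are the values of $-\hat L_{11}$:
\begin{equation}\label{v3}
(v_i-z)W(v_i)+r^2=0\,,\qquad p_{v_i}=-P-(v_i-x)T-\dfrac{qr}{v_i-z}\,.
\end{equation}

The inverse transformation can be written with determinants. By (\ref{key}) we have $\chi/\psi=(h-\varphi)/b$. So (\ref{curve}), the first equation in (\ref{eig}) and (\ref{phichi}) give, for $i=1,2,3$,
\begin{align*}
v_i\varphi_i&=hv_i+z\varphi_i+\kappa_1\,,\\
p_{v_i}&=-Tv_i+(q/b)\varphi_i+\kappa_2\,,\\
\varphi_i^2&=-b^2v_i+(h+g)\varphi_i+\kappa_3\,,
\end{align*}
where $\kappa_1,\kappa_2,\kappa_3$ do not depend on $i$. Cramer's rule yields $z$, $T$, $q/b$ and $b^2$. Finally, $x=T^2-E$ and $E=\tr\Lambda-z$. We write $|1,y,y'|$ for the determinant whose rows are $(1,y_i,y'_i)$.

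\begin{prop}
The system (\ref{V10}) is separable in the variables (\ref{v3}). Its general solution is
\begin{gather*}
z=\dfrac{|1,v,v\varphi|}{|1,v,\varphi|}\,,\qquad
x=\dfrac{|1,p_v,\varphi|^2}{|1,v,\varphi|^2}+z-v_1-v_2-v_3\,,\\
q^2=\dfrac{|1,\varphi,\varphi^2|\;|1,v,p_v|^2}{|1,v,\varphi|^3}\,,
\end{gather*}
where $v_i$ and $p_{v_i}$ are the functions (\ref{wp}) with generic constants $t_i,\varphi_i$.
\end{prop}

\section{Conclusion}

The hetero-BT between the three planar H\'{e}non-Heiles systems is the first member of an infinite series, and the system with potential $V_{10}$ belongs to the second. The step that removes the restriction to two degrees of freedom is the linear equation (\ref{T}). It selects a similarity transformation for which the spectral problem reduces to a pair of commuting matrices.

Commuting matrices are the usual model for the Hilbert scheme of points in the plane \cite{nak99}, and $J=0$ is the complex ADHM equation for $Sp(1)$ instantons. Birational maps between moduli of sheaves on projective elliptic surfaces and Hilbert schemes are known from the work of Bridgeland \cite{br98}. Proposition \ref{main} resembles these results, with the elliptic pencil $\Phi(\lambda,\mu)=\mathrm{const}$, although its proof does not use them.

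For $m>1$ our results concern the zero level of the angular momentum. Other levels, inverse square terms, and the quartic potentials also studied in \cite{ts15a} are not treated here.

\begin{thebibliography}{99}

\bibitem{as25} V.E. Adler, V.V. Sokolov, Vector systems of Painlev\'{e} type, arXiv:2512.18828.

\bibitem{bb10} A. Ballesteros, A. Blasco, Integrable H\'{e}non-Heiles Hamiltonians: a Poisson algebra approach, Ann. Phys. 325 (2010) 2787--2799.

\bibitem{brw94} M. B{\l}aszak, S. Rauch-Wojciechowski, A generalized H\'{e}non-Heiles system and related integrable Newton equations, J. Math. Phys. 35 (1994) 1693--1709.

\bibitem{br98} T. Bridgeland, Fourier-Mukai transforms for elliptic surfaces, J. Reine Angew. Math. 498 (1998) 115--133.

\bibitem{efh15} V.Z. Enolski, Yu.N. Fedorov, A.N.W. Hone, Generic hyperelliptic Prym varieties in a generalized H\'{e}non-Heiles system, J. Geom. Phys. 87 (2015) 106--114.

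\bibitem{for91} A.P. Fordy, The H\'{e}non-Heiles system revisited, Physica D 52 (1991) 204--210.

\bibitem{kks78} D. Kazhdan, B. Kostant, S. Sternberg, Hamiltonian group actions and dynamical systems of Calogero type, Comm. Pure Appl. Math. 31 (1978) 481--507.

\bibitem{kv02} V.B. Kuznetsov, P. Vanhaecke, B\"{a}cklund transformations for finite-dimensional integrable systems: a geometric approach, J. Geom. Phys. 44 (2002) 1--40.

\bibitem{mp09} A.J. Maciejewski, M. Przybylska, Differential Galois theory and integrability, arXiv:0912.1046.

\bibitem{nak99} H. Nakajima, Lectures on Hilbert Schemes of Points on Surfaces, University Lecture Series 18, AMS, Providence, 1999.

\bibitem{ps26} A. Portaluri, N. Sottocornola, Canonical separating coordinates in the generalized cubic H\'{e}non-Heiles systems, arXiv:2604.19188.

\bibitem{prz09} M. Przybylska, Darboux points and integrability of homogeneous Hamiltonian systems with three and more degrees of freedom, Regul. Chaotic Dyn. 14 (2009) 263--311.

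\bibitem{rgc93} V. Ravoson, L. Gavrilov, R. Caboz, Separability and Lax pairs for H\'{e}non-Heiles system, J. Math. Phys. 34 (1993) 2385--2393.

\bibitem{skl95} E.K. Sklyanin, Separation of variables: new trends, Prog. Theor. Phys. Suppl. 118 (1995) 35--60.

\bibitem{ts15a} A.V. Tsiganov, On auto and hetero B\"{a}cklund transformations for the H\'{e}non-Heiles systems, arXiv:1501.06695.

\bibitem{ts15b} A.V. Tsiganov, Simultaneous separation for the Neumann and Chaplygin systems, arXiv:1408.1198.

\bibitem{ts17} A.V. Tsiganov, New bi-Hamiltonian systems on the plane, arXiv:1701.05716.

\bibitem{vmc02} C. Verhoeven, M. Musette, R. Conte, Integration of a generalized H\'{e}non-Heiles Hamiltonian, J. Math. Phys. 43 (2002) 1906--1915.

\bibitem{woj82} S. Wojciechowski, The analogue of the B\"{a}cklund transformation for integrable many-body systems, J. Phys. A 15 (1982) L653--L657.

\end{thebibliography}

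\end{document}
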